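\documentclass[10pt, letterpaper]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{On the rationality of $T$-adic $L$-functions \\ at non-classical points}
\author{Claude}
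\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The $T$-adic $L$-function of a $\Z_p$-tower of curves specializes to a rational function at every character of finite order. Wan \cite{Wan_towers} asked whether this can also happen at a character of infinite order. We show that it can, and we determine, over every base curve, exactly which sets of characters occur as the rationality locus of a tower. Over the affine line, we also show that any finite set of characters that are algebraic over $\Q_p$ lies in the rationality locus of a genus stable tower.
\end{abstract}

\tableofcontents
\vspace{1em}

\section{Introduction}

Let $X$ be a smooth, projective, geometrically connected curve of genus $g$ over the field $\F_q$ with $q = p^a$ elements. Fix a nonempty finite set $S$ of closed points, and put $U := X \setminus S$. Write $\cH$ for the group of continuous homomorphisms $\pi_1(U) \to \Z_p$. For $\rho \in \cH$ and a closed point $x$ of $U$, we abbreviate $\rho(\mathrm{Frob}_x)$ to $\rho(x)$, and we extend this additively to divisors on $U$. We call $\rho$ a \emph{tower} if it maps the geometric fundamental group onto $\Z_p$.

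Put $\Lambda := \Z_p[[T]]$. The \emph{$T$-adic $L$-function} of a tower $\rho$ is
\[
L_\rho(T, s) := \prod_{x \in |U|} \frac{1}{1 - (1+T)^{\rho(x)} s^{\deg x}} = \sum_{D \geq 0} (1+T)^{\rho(D)} s^{\deg D} \;\in\; 1 + s\Lambda[[s]],
\]
with $D$ running through the effective divisors on $U$.

A point $t$ of the open unit disc $\D \subset \C_p$ defines a character $(1+t)^\rho$ of $\pi_1(U)$, whose $L$-function is $L_\rho(t,s)$. The point $t$ is \emph{classical} if $1+t$ is a root of unity. In that case the character has finite order, and $L_\rho(t,s)$ is rational by Weil's theorem. Define the \emph{rationality locus}
\[
\Rat(\rho) := \{ t \in \D \mid L_\rho(t,s) \in \C_p(s) \}.
\]
In \cite[Section 6]{Wan_towers}, Wan asks whether $\Rat(\rho)$ can contain a non-classical point, and remarks that he knows no example. Our first result describes all the sets $\Rat(\rho)$.

\begin{theorem}\label{thm:locus}
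A subset $Z \subset \D$ is the rationality locus of a tower over $U$ if and only if
\begin{enumerate}[label=\textup{(\roman*)}]
\item $Z$ contains the classical points,
\item $Z$ is countable, and
\item $Z$ consists of points algebraic over $\Q_p$, and is stable under $\Gal(\overline{\Q}_p/\Q_p)$.
\end{enumerate}
Moreover, given such a set $Z$, a tower $\rho_0$, and $N \geq 1$, there is a tower $\rho \equiv \rho_0 \bmod p^N$ with $\Rat(\rho) = Z$ such that $(1-qs)L_\rho(t,s)$ is a polynomial for every $t \in Z$.
\end{theorem}

For example, any tower can be approximated by towers whose $L$-function is rational at every $t \in \D$ that is algebraic over $\Q$. It can also be approximated by towers whose $L$-function is rational at the classical points only.

The proof of Theorem~\ref{thm:locus} does not control the ramification. Our second result shows that rapid growth of the genus is not needed. Take $U = \A^1$, and let $\Z_q$ be the ring of Witt vectors of $\F_q$, with fraction field $\Q_q$. A series $f = \sum_{i \geq 1} c_i x^i \in \Z_q[[x]]$ with $c_i \to 0$ determines, through the Witt vector $\sum c_i [x]^i$, an element $\rho_f \in \cH$. Its value at a closed point of degree $k$ with Teichm\"uller representative $z$ is $\Tr_{\Q_{q^k}/\Q_p} f(z)$. If $f$ is a polynomial, is nonzero modulo $p$, and involves only exponents prime to $p$, then $\rho_f$ is a tower, called a \emph{polynomial tower}.

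\begin{theorem}\label{thm:stable}
Let $\rho_f$ be a polynomial tower, let $Z \subset \D$ be a finite set of points algebraic over $\Q_p$, and let $J, N \geq 1$. There is a series $h = \sum_{i \geq 1} h_i x^i \in \Z_q[[x]]$ with
\[
\ord_p h_i \;\geq\; N + J \log_p(1+i) \qquad \text{for all } i \geq 1
\]
such that $Z \subset \Rat(\rho_{f+h})$. For every $n \geq 1$, the reductions of $\rho_f$ and $\rho_{f+h}$ modulo $p^n$ have the same conductor.
\end{theorem}

Thus $\rho_{f+h}$ has the same genus sequence as $\rho_f$. It is strongly genus stable in the sense of \cite{Wan_towers}, and its slopes are equidistributed by the theorem of Kosters and Zhu \cite{KZ}.

One instance can be seen by hand. Let $q = p$ be odd, and let $f = \log(1+px)/\log(1+p)$. The $k$-th exponential sum of $\rho_f$ at $t = p$ is
\[
\sum_{z^{p^k} = z} \; \prod_{j=0}^{k-1} \big(1 + p z^{p^j}\big) = p^k,
\]
so $L_{\rho_f}(p, s) = (1-ps)^{-1}$. This reflects the familiar fact that a polynomial Frobenius structure has a rational $L$-function. Our theorems do not come from explicit formulas of this kind. We show instead that the derivative of the $L$-function with respect to the tower is surjective onto the coefficients of high degree, and then we remove those coefficients by successive approximation. We do not decide whether a polynomial tower itself, or a tower coming from algebraic geometry, can have a non-classical point in its rationality locus.

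The $T$-adic $L$-function is due to Liu and Wan \cite{LW}. It has been used to study slopes in towers by Davis, Wan and Xiao \cite{DWX}, by Kosters and Zhu \cite{KZ}, and by Kramer-Miller and Upton \cite{KMU}. The conductors of towers were computed by Kosters and Wan \cite{KW}.

The closest earlier work on characters of infinite order concerns meromorphic continuation. Dwork and Sperber \cite{DS} and Wan \cite{Wan_mero} related the domain of meromorphy to logarithmic decay of the Frobenius structure, and Wan showed that the $L$-function of a $p$-adic representation need not be meromorphic everywhere. Davis and Wan \cite{DW} carried out this study for characters of the affine line.

\section{Necessity via Hankel determinants}\label{sec:hankel}

We first check that a rationality locus has properties (i)--(iii). For a tower $\rho$, define $P_k(\rho) \in \Lambda$ by
\[
(1 - qs) L_\rho(T,s) = \sum_{k \geq 0} P_k(\rho) s^k.
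\]
Put $\omega_n := (1+T)^{p^n} - 1$. For $n' \geq n$ we have $\omega_{n'}/\omega_n \in (p,T)^{n'-n}$. Convergence in $\Lambda$ always refers to the $(p,T)$-adic topology. The second part of the next lemma is a variant of an observation in \cite[Section 6]{Wan_towers}.

\begin{lemma}\label{lem:decay}
Let $\rho$ be a tower and let $n \geq 1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $\eta \in \cH$, $\rho + p^n \eta$ is a tower, and $P_k(\rho + p^n\eta) \equiv P_k(\rho) \bmod \omega_n$ for all $k$.
\item We have $P_k(\rho) \in \omega_n \Lambda$ for all large $k$, and $P_k(\rho)/\omega_n \to 0$ as $k \to \infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate from the definitions. For (ii), let $t$ be a root of $\omega_n$. If $t \neq 0$, the character $(1+t)^\rho$ has finite order and is geometrically nontrivial, so $L_\rho(t,s)$ is a polynomial. If $t = 0$, then $L_\rho(t,s)$ is the zeta function of $U$, which becomes a polynomial after multiplication by $1-qs$ because $S \neq \emptyset$. So for large $k$, the series $P_k(\rho)$ vanishes at all roots of $\omega_n$. These roots are simple, and Weierstrass division gives $P_k(\rho) \in \omega_n\Lambda$. Applying this to every $n' \geq n$ gives the limit.
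\end{proof}

The \emph{Hankel rank} of a series $\sum b_k s^k$ over a field is the rank of the infinite matrix $(b_{i+j})_{i,j \geq 0}$. By Kronecker's criterion, it is finite exactly when the series is rational. A polynomial of degree $\ell$ has Hankel rank $\ell + 1$.

\begin{lemma}\label{lem:necessity}
For every tower $\rho$, the set $\Rat(\rho)$ satisfies conditions \textup{(i)--(iii)} of Theorem~\ref{thm:locus}.
\end{lemma}

\begin{proof}
Condition (i) is Weil's theorem. Since $X$ has finite class number, $\rho$ is ramified at some point of $S$, and the image of inertia there is open in $\Z_p$. By local class field theory, the conductor of $\rho \bmod p^n$ at that point is unbounded in $n$. The Grothendieck--Ogg--Shafarevich formula then shows that the degree of $L_\rho(t,s)$ is unbounded as $t$ runs through the nonzero classical points.

Consequently, for each $r$ the matrix $(P_{i+j}(\rho))$ has a nonzero minor $M_r \in \Lambda$ of size $r+1$. Every $t \in \Rat(\rho)$ is a zero of some $M_r$. By Weierstrass preparation, $M_r$ has finitely many zeros in $\D$, all algebraic over $\Q_p$. Finally, $\Rat(\rho)$ is Galois stable because each $P_k(\rho)$ has coefficients in $\Z_p$.
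\end{proof}

\section{Linearization modulo $p$}\label{sec:linear}

Here we measure the first order effect of changing the tower. Fix a tower $\rho$. For $\eta \in \cH$ and $k \geq 0$, put
\[
\partial_k(\eta) := \sum_{D \geq 0,\ \deg D = k} \eta(D) \, (1+T)^{\rho(D)} \;\in\; \Lambda.
\]
Fix $m \geq 1$, and choose $n \geq 1$ with $p^n \geq m$. Since $\omega_n \equiv T^{p^n} \bmod p$, the class of $\partial_k(\eta)$ modulo $(p, T^m)$ depends only on $\eta \bmod p$ and $\rho \bmod p^n$.

Let $\chi$ be a continuous homomorphism from $\pi_1(U)$ to a finite abelian group. An effective divisor $\ff$ with support $S$ is a \emph{modulus} for $\chi$ if $\chi(\dv \varphi) = 0$ for every function $\varphi \equiv 1 \bmod \ff$. By Artin reciprocity, $\chi$ has a modulus \cite[Chapter VI]{Serre}. Any larger divisor with support $S$ is again a modulus. We fix a modulus $\ff$ for $\rho \bmod p^n$.

The following proof uses the product over an $\F_q$-vector space of functions, a device that goes back to Carlitz; see \cite[Chapters 1 and 3]{Goss}.

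\begin{lemma}\label{lem:vanishing}
Let $e \geq 0$, and suppose that $q^e \ff$ is a modulus for $\eta \bmod p$. Then $\partial_k(\eta) \in (p, T^m)$ for all $k \geq e + g + \deg \ff$.
\end{lemma}

\begin{proof}
Group the effective divisors of degree $k$ on $U$ into ray classes modulo $\ff$. Modulo $(p,T^m)$, the factor $(1+T)^{\rho(D)}$ is constant on each class. It therefore suffices to show that $\sum \eta(D) \equiv 0 \bmod p$, where $D$ runs through the effective divisors in the class of a given effective divisor $D_0$.

Put $V := H^0(X, \cO_X(D_0 - \ff))$ and $r := \dim V$. The map $v \mapsto D_0 + \dv(1+v)$ is a bijection from $V$ onto this set of divisors. Hence
\[
\sum_D \eta(D) = q^r \eta(D_0) + \eta(\dv \varphi), \qquad \text{where } \varphi := \prod_{v \in V} (1+v).
\]
By Riemann--Roch, $r \geq k - \deg \ff + 1 - g \geq e + 1$. The polynomial $\prod_{v \in V}(Y + v)$ is $\F_q$-linear in $Y$, so it has the form $Y^{q^r} + \sum_{i<r} b_i Y^{q^i}$. Here $b_i$ is the elementary symmetric function of degree $q^r - q^i \geq q^{r-1}$ in the elements of $V$. Each of those elements vanishes along $\ff$, so $b_i$ vanishes along $q^{r-1}\ff$. Setting $Y = 1$ gives $\varphi \equiv 1 \bmod q^e \ff$. Both terms on the right are thus divisible by $p$.
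\end{proof}

\begin{lemma}\label{lem:interpolation}
There is an integer $c \geq 0$ with the following property. For every $K \geq 1$, any assignment of values in $\F_p$ to the closed points of $U$ of degree at most $K$ is realized by $\eta \bmod p$, for some $\eta \in \cH$ such that $q^{K+c}\ff$ is a modulus for $\eta \bmod p$.
\end{lemma}

\begin{proof}
Let $\Sigma_K$ be the sum of these closed points. Then $\deg \Sigma_K \leq \sum_{k \leq K} \#U(\F_{q^k}) = O(q^K)$. Put $b := q^{K+c} - 1$. If $c$ is large enough, then $\deg(b\ff - \Sigma_K) > 2g - 2$ for every $K$. So the evaluation map from $H^0(X, \cO_X(b\ff))$ to the product of the residue fields $\kappa(x)$, for $x$ in $\Sigma_K$, is surjective.

Choose $\varphi$ in this space such that the traces $\Tr_{\kappa(x)/\F_p} \varphi(x)$ are the assigned values. Let $\eta \in \cH$ correspond to the Witt vector $(\varphi, 0, 0, \ldots)$ under Artin--Schreier--Witt theory. Then $\eta \bmod p$ is the character of the cover $y^p - y = \varphi$, and it takes the assigned values. Its conductor exponent at a point is at most one more than the pole order of $\varphi$ there. Hence $(b+1)\ff$ is a modulus for it.
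\end{proof}

Put $W_m := \bigoplus_{k \geq 0} \F_p[T]/(T^m)$. By Lemma~\ref{lem:vanishing}, the rule $\eta \mapsto (\partial_k(\eta))_k$ defines an additive map $\partial : \cH \to W_m$.

\begin{theorem}\label{thm:codim}
The image of $\partial : \cH \to W_m$ has finite codimension.
\end{theorem}

\begin{proof}
Since $\rho$ is a tower, the Chebotarev density theorem \cite[Chapter 9]{Rosen} provides $k_0 \geq 1$ such that, for every $k \geq k_0$, the values $\rho(x)$ at the closed points of degree $k$ meet every class modulo $p^n$. For such $k$, the elements $(1+T)^{\rho(x)}$ with $\deg x = k$ span $\F_p[T]/(T^m)$. Now
\[
\partial_k(\eta) = \sum_{\deg x = k} \eta(x) (1+T)^{\rho(x)} + (\text{terms involving only points of degree less than } k).
\]
Let $K \geq k_0$. Choosing the values of $\eta$ one degree at a time, we can therefore prescribe the components of $\partial(\eta)$ with $k_0 \leq k \leq K$ arbitrarily. By Lemmas~\ref{lem:interpolation} and \ref{lem:vanishing}, this can be done so that all components with $k \geq K + c'$ vanish, where $c' := c + g + \deg \ff$.

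Consider the subspace of $W_m$ of vectors supported on $k < K + c'$. It has dimension $m(K+c')$, and it meets the image of $\partial$ in a subspace of dimension at least $m(K - k_0)$. Its image in $W_m/\partial(\cH)$ thus has dimension at most $m(k_0 + c')$. This bound does not depend on $K$, and these subspaces exhaust $W_m$.
\end{proof}

\section{Prescribing the rationality locus}\label{sec:locus}

We now lift Theorem~\ref{thm:codim} to characteristic zero and deduce Theorem~\ref{thm:locus}. A polynomial in $\Z_p[T]$ is \emph{distinguished} if it is monic and congruent to a power of $T$ modulo $p$. We allow the polynomial $1$.

Let $\bQ = (Q_k)_{k \geq 0}$ be an eventually constant sequence of distinguished polynomials. We say that $\bQ$ is \emph{free} for a tower $\rho$ if the map
\[
\cH \longrightarrow \bigoplus_{k \geq 0} \Lambda/(p, Q_k) = \bigoplus_{k \geq 0} \F_p[T]/(T^{\deg Q_k}), \qquad \eta \longmapsto (\partial_k(\eta))_k,
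\]
is surjective. This depends only on the degrees of the $Q_k$ and on $\rho \bmod p^n$, for any $n$ with $p^n \geq \max_k \deg Q_k$. It persists if the degrees are lowered.

\begin{lemma}\label{lem:extension}
Let $\bQ$ be free for $\rho$, and let $Q$ be a distinguished polynomial of degree $m \geq 1$, with $m \geq \deg Q_k$ for all $k$. For all large $K$, the sequence obtained from $\bQ$ by replacing $Q_k$ with $Q$ for every $k \geq K$ is free for $\rho$.
\end{lemma}

\begin{proof}
Let $N_K \subset W_m$ consist of the vectors $(y_k)$ with $y_k \in (T^{\deg Q_k})$ for $k < K$ and $y_k = 0$ for $k \geq K$. The new sequence is free exactly when $N_K$ surjects onto $W_m/\partial(\cH)$. The spaces $N_K$ increase with $K$, and freeness of $\bQ$ says that their union surjects onto this quotient. By Theorem~\ref{thm:codim}, the quotient is finite.
\end{proof}

\begin{lemma}\label{lem:lifting}
Let $\bQ$ be free for $\rho$, and let $n \geq 1$ satisfy $\omega_n \in (p^2, Q_k)$ for all $k$. For every sequence $G_k \in \Lambda$ tending to $0$, there is an $\eta \in \cH$ with
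\[
P_k(\rho + p^n \eta) - P_k(\rho) \;\in\; \omega_n (G_k + Q_k \Lambda) \qquad \text{for all } k \geq 0.
\]
\end{lemma}

\begin{proof}
Put $\Psi_k(\eta) := (P_k(\rho + p^n\eta) - P_k(\rho))/\omega_n$. By Lemma~\ref{lem:decay}, this lies in $\Lambda$ and tends to $0$ as $k \to \infty$. For a divisor $D$, put
\[
\psi_D(\eta) := (1+T)^{\rho(D)} \sum_{j \geq 1} \binom{\eta(D)}{j} \omega_n^{j-1}.
\]
Then $\Psi_k(\eta) = \sum_{\deg D = k} \psi_D(\eta) - q \sum_{\deg D = k-1} \psi_D(\eta)$, the sums being over effective divisors.

For $b, b' \in \Z_p$ we have $\binom{b}{j} - \binom{b'}{j} \in \frac{b-b'}{j!}\Z_p$. Also $\ord_p j! \leq j-1$, while $\omega_n^{j-1} \in (p^{2j-2}, Q_k)$. Hence, for all $\eta, \eta' \in \cH$ and $i \geq 0$,
\begin{equation}\label{eq:newton}
\Psi_k(\eta + p^i \eta') \equiv \Psi_k(\eta) + p^i \partial_k(\eta') \mod (p^{i+1}, Q_k).
\end{equation}

Start with $\eta_0 = 0$, and suppose that $\Psi_k(\eta_i) \equiv G_k \bmod (p^i, Q_k)$ for all $k$. In the finite free $\Z_p$-module $\Lambda/(Q_k)$, write $G_k - \Psi_k(\eta_i) = p^i y_k$. The left side tends to $0$ and $Q_k$ is eventually constant, so $p \mid y_k$ for all large $k$. By freeness, there is an $\eta' \in \cH$ with $\partial_k(\eta') \equiv y_k \bmod (p, Q_k)$ for all $k$. By \eqref{eq:newton}, the element $\eta_{i+1} := \eta_i + p^i \eta'$ satisfies the congruences modulo $(p^{i+1}, Q_k)$. The limit $\eta$ of the $\eta_i$ has the required property.
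\end{proof}

The next lemma is one step of the construction. It makes the $L$-function rational at the roots of $Q$, and it produces a Hankel minor that has no unwanted zeros.

\begin{lemma}\label{lem:step}
Let $\bQ$ be free for $\rho$, and suppose that $P_k(\rho) \in Q_k\Lambda$ for all $k$. Let $Q$ be a distinguished polynomial divisible by every $Q_k$, and let $r, N \geq 1$. Then there are integers $n \geq N$ and $K \geq 0$, and a tower $\rho' \equiv \rho \bmod p^n$, with the following properties. Here $Q'_k := Q_k$ for $k < K$, and $Q'_k := Q$ for $k \geq K$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The sequence $(Q'_k)$ is free for $\rho'$, and $P_k(\rho') \in Q'_k \Lambda$ for all $k$.
\item $\det\big(P_{K+i+j}(\rho')\big)_{0 \leq i, j \leq r} \in (\omega_n Q)^{r+1} \Lambda^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $n \geq N$ with $p^n > \deg Q$ and $\omega_n \in (p^2, TQ)$. Then use Lemmas~\ref{lem:decay} and \ref{lem:extension} to choose $K$ such that $P_k(\rho) \in \omega_n\Lambda$ for $k \geq K$, and such that the sequence
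\[
Q_0, \ldots, Q_{K-1}, TQ, TQ, \ldots
\]
is free for $\rho$. Apply Lemma~\ref{lem:lifting} to this sequence, taking $G_k := 0$ for $k < K$ and
\[
G_k := -P_k(\rho)/\omega_n + \delta_{k, K+r}\, Q \qquad \text{for } k \geq K,
\]
where $\delta$ is the Kronecker symbol. Put $\rho' := \rho + p^n\eta$.

For $k < K$ we get $P_k(\rho') \in Q_k \Lambda$. For $k \geq K$ we get $P_k(\rho') \in \omega_n Q\, (\delta_{k,K+r} + T\Lambda)$. The matrix in (ii) is therefore $\omega_n Q$ times a matrix that is a permutation matrix modulo $T$. Finally, $(Q'_k)$ is free for $\rho'$ because $\rho' \equiv \rho \bmod p^n$ and $p^n > \deg Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:locus}]
Necessity is Lemma~\ref{lem:necessity}. Let $Z$ satisfy (i)--(iii), and let $\rho_0$ and $N$ be given.

For $r \geq 1$, put $\D_r := \{ t \in \D \mid \ord_p t \geq 1/r \}$. This disc contains only finitely many classical points. So we can write $Z$ as an increasing union of finite Galois stable sets $Z_r$, with $Z_r$ containing the classical points of $\D_r$. The polynomials $Q^{(r)} := \prod_{z \in Z_r}(T - z)$ are distinguished, and each divides the next. Choose positive reals $\epsilon_r$ decreasing to $0$ such that distinct points of $Z_{r+1}$ are at distance greater than $\epsilon_r$. Put
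\[
\D_r^* := \{ t \in \D_r \mid |t - z| \geq \epsilon_r \text{ for all } z \in Z_r \}.
\]

The sequence $(1, 1, \ldots)$ is free for $\rho_0$. Starting from it and from $N_1 := N$, apply Lemma~\ref{lem:step} repeatedly, using $Q^{(r)}$, $r$ and $N_r$ at the $r$-th step. That step produces integers $n_r$ and $K_r$, and a tower $\rho_r \equiv \rho_{r-1} \bmod p^{N_r}$. For any tower $\xi$, put
\[
M_r(\xi) := \det\big(P_{K_r+i+j}(\xi)\big)_{0 \leq i,j \leq r}.
\]
Then $M_r(\rho_r)$ is a unit times $(\omega_{n_r} Q^{(r)})^{r+1}$. Each root of this polynomial lies in $Z_r$ or outside $\D_r$. Hence there is a constant $c_r > 0$ with $|M_r(\rho_r)(t)| \geq c_r$ for all $t \in \D_r^*$. Before the next step, we choose $N_{r+1} > N_r$ so large that $|\omega_{N_{r+1}}(t)| < c_r$ for all $t \in \D_r$.

The $\rho_r$ converge to a tower $\rho \equiv \rho_0 \bmod p^N$. At each step, every term of the free sequence is replaced by a multiple of itself. So $P_k(\rho_{r'}) \in Q^{(r)}\Lambda$ whenever $k \geq K_r$ and $r' \geq r$. Letting $r' \to \infty$ gives $P_k(\rho) \in Q^{(r)}\Lambda$ for $k \geq K_r$. Thus $(1-qs)L_\rho(t,s)$ is a polynomial for every $t \in Z$.

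It remains to show that $\Rat(\rho) \subset Z$. By Lemma~\ref{lem:decay}(i), $M_r(\rho) \equiv M_r(\rho_r) \bmod \omega_{N_{r+1}}$, so $M_r(\rho)$ has no zero in $\D_r^*$. Let $t \in \Rat(\rho)$. For all large $r$ we have $t \in \D_r$, and $M_r(\rho)(t) = 0$ because the Hankel rank at $t$ is finite. So there is a point $z_r \in Z_r$ with $|t - z_r| < \epsilon_r$. Then $|z_r - z_{r+1}| < \epsilon_r$, which forces $z_r = z_{r+1}$. The sequence $z_r$ is eventually constant and converges to $t$, so $t \in Z$.
\end{proof}

\section{Fredholm determinants with logarithmic decay}\label{sec:fredholm}

From now on $U = \A^1$. To control conductors, we replace the argument modulo $p$ by one in weighted Banach spaces. Normalize $|p| = p^{-1}$. Let $\cK$ be a finite extension of $\Q_q$ with ring of integers $\cO$. Write $\cO\langle x \rangle$ for the ring of power series over $\cO$ whose coefficients tend to $0$. The coefficient of $x^n$ in a series $F$ is denoted by $F_n$ or $[x^n]F$.

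For $F \in \cO\langle x\rangle$, consider the Dwork operator $\alpha := \psi_q \circ F$, where $\psi_q(\sum b_n x^n) := \sum b_{qn} x^n$. Its Fredholm determinant is
\begin{equation}\label{eq:fredholm}
C(F; s) := \sum_{k \geq 0} (-s)^k \sum_{\substack{I \subset \Z_{\geq 0} \\ \#I = k}} \; \sum_{w \in \operatorname{Sym}(I)} \operatorname{sgn}(w) \prod_{i \in I} F_{qi - w(i)}.
\end{equation}
Put $F^{(k)}(x) := \prod_{j=0}^{k-1} F(x^{q^j})$. For $H \in \cK\langle x \rangle[x^{-1}]$, put
\[
\tau_k(H) := \frac{1}{q^k - 1} \sum_{z^{q^k - 1} = 1} F^{(k)}(z) H(z).
\]
Then $|\tau_k(H)|$ is at most the Gauss norm of $H$, and $\tau_k(H(x^q)) = \tau_k(H)$. Dwork's trace formula \cite{Dwork} reads
\begin{equation}\label{eq:trace}
C(F; s) = \exp\Big( - \sum_{k \geq 1} \tau_k(1) \frac{s^k}{k} \Big).
\end{equation}
It holds for polynomials $F$, and hence for all $F \in \cO\langle x\rangle$, since the coefficients of both sides are continuous in the Gauss norm.

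For a real number $J \geq 1$, put $R := q^J$. Given a finite-dimensional normed $\Q_p$-vector space $V$, let $B_J(V)$ and $Y_J(V)$ be the Banach spaces of series $G = \sum_{n \geq 0} G_n x^n$ and $y = \sum_{k \geq 0} y_k s^k$, with coefficients in $V$, for which
\[
\|G\| := \sup_n |G_n| (1+n)^J \qquad \text{and} \qquad \|y\| := \sup_k |y_k| R^k,
\]
respectively, are finite. The space $B_J(\cK)$ is a Banach algebra.

We call $F \in 1 + x\cO[[x]]$ \emph{overconvergent} if there is a real number $0 < \theta < 1$ with $|F_n| \leq \theta^n$ for all $n$. The next lemma is a version of Wan's estimate for logarithmic decay \cite{Wan_mero}, made uniform near an overconvergent series.

\begin{lemma}\label{lem:estimate}
Let $F$ be overconvergent and let $J \geq 1$. There are a constant $\kappa$ and a bounded linear map $\cL_F : B_J(\cK) \to Y_J(\cK)$ with the following property. For all $G, G'$ in the unit ball of $B_J(\cK)$, we have $C(F+G; s) \in Y_J(\cK)$ and
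\[
\big\| C(F+G; s) - C(F+G'; s) - \cL_F(G - G') \big\| \;\leq\; \kappa \max(\|G\|, \|G'\|) \, \|G - G'\|.
\]
Moreover, $C(F;s)$ is entire, and for every $H \in B_J(\cK)$,
\begin{equation}\label{eq:derivative}
\cL_F(FH) = - C(F; s) \sum_{k \geq 1} \tau_k(H) s^k.
\end{equation}
\end{lemma}

\begin{proof}
Choose an integer $A \geq 0$ such that $\theta^n (1+n)^J \leq 1$ for $n > (q-1)A$. Writing $y_+ := \max(y, 0)$, put
\[
v(n) := \big(1 + (n - (q-1)A)_+\big)^J, \qquad \beta(j) := \max(j - A, 1)^J.
\]
Then $|F_n| \leq 1/v(n)$ and $|G_n| \leq \|G\|/v(n)$.

Let $i, j \geq 0$ with $n := qi - j \geq 0$. If $i > A$, then
\[
q(i - A) = (j - A) + \big(n - (q-1)A\big) \leq \max(j-A, 1) \big(1 + (n - (q-1)A)_+\big),
\]
so $v(n) \geq R\beta(i)/\beta(j)$. If $i \leq A$, then $\beta(i) = 1$, so $v(n) \geq \beta(i)/\beta(j)$. Take $j = w(i)$ and multiply over $i \in I$. The factors $\beta$ cancel, and at most $A+1$ elements of $I$ are at most $A$. Therefore, if all $qi - w(i)$ are nonnegative,
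\[
\prod_{i \in I} v(qi - w(i)) \;\geq\; R^{\#I - A - 1}.
\]

Put $\kappa := R^{A+1}$, and expand \eqref{eq:fredholm} for $F+G$ multilinearly. In the coefficient of $s^k$, a term with exactly $e$ factors taken from $G$ has absolute value at most $\kappa R^{-k} \|G\|^e$. Let $\cL_F(G)$ be the sum of the terms with $e = 1$. In a term with $e \geq 2$, replace $G$ by $G'$ one factor at a time. This gives the stated inequality. Since $C(F;s) \in Y_J(\cK)$ for every $J$, it is entire.

The coefficients of $\cL_F(FH)$ are the derivatives of those of $C(F;s)$ in the direction $FH$. In this direction, $F^{(k)}(z)$ has derivative $F^{(k)}(z) \sum_{j<k} H(z^{q^j})$, so $\tau_k(1)$ has derivative $k\,\tau_k(H)$. Differentiating \eqref{eq:trace} gives \eqref{eq:derivative}.
\end{proof}

\begin{lemma}\label{lem:moments}
Let $F$ be overconvergent, and put $\Theta(x) := \prod_{j \geq 0} F(x^{q^j}) \in \cO[[x]]$. There is a series $u \in 1 + x\cO\langle x\rangle$ such that, for every $l \in \Z$,
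\[
\lim_{k \to \infty} \tau_k(x^{-l}) = [x^l](u\Theta).
\]
In particular, the limit is $0$ when $l < 0$.
\end{lemma}

\begin{proof}
Let $W$ be the Banach space of series $b \in \cK[[x]]$ for which $\sup_n |b_n|\theta^{-n}$ is finite. The operator $\alpha$ preserves $W$ and preserves constant terms. On the series without constant term it has norm at most $\theta^{q-1} < 1$. Hence $u := \lim_k \alpha^k(1)$ exists in $W$, and $\alpha^k(b) \to b(0)u$ for every $b \in W$.

On Laurent series we have $\alpha^k = \psi_q^k \circ F^{(k)}$. Let $c \in \Z$. As soon as $q^k > |c|$, the series $\alpha^k(x^c)$ lies in $W$ and has constant term $[x^{-c}]F^{(k)} = [x^{-c}]\Theta$. Thus
\[
\lim_{k \to \infty} \alpha^k(x^c) = \big([x^{-c}]\Theta\big)\, u.
\]

For $q^k - 1 > l$, summing over the roots of unity gives
\[
\tau_k(x^{-l}) = \sum_{i \geq 0} [x^{l + i(q^k-1)}]F^{(k)} = \sum_{i \geq 0} [x^i]\, \alpha^k(x^{i-l}).
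\]
Since $|[x^n]F^{(k)}| \leq \theta^{n/q^{k-1}}$, the $i$-th term is at most $\theta^{i - |l|}$ in absolute value, uniformly in $k$. We may therefore pass to the limit term by term, and we obtain $\sum_i u_i [x^{l-i}]\Theta = [x^l](u\Theta)$.
\end{proof}

We now apply the derivative to monomials of high degree. On these it behaves like multiplication by a fixed entire function.

\begin{lemma}\label{lem:symbol}
Let $F$, $u$ and $\Theta$ be as in Lemma~\ref{lem:moments}. Let $0 \leq l < b$ be integers, and put $H_k := x^{bq^k - b - l}$ for $k \geq 1$. There is an entire series $\Phi(s) \in \cK[[s]]$, with $\Phi(0) = -[x^l](u\Theta)$, such that for every $J \geq 1$,
\[
\lim_{k \to \infty} R^{-k} \big\| \cL_F(FH_k) - s^k \Phi(s) \big\| = 0.
\]
\end{lemma}

\begin{proof}
Put $r := b + l$, so that $r < qb$. Fix $n \in \Z$ and let $k \to \infty$. The value of $\tau_{k+n}$ on a monomial depends only on the exponent modulo $q^{k+n} - 1$, and it is unchanged if the exponent is multiplied by $q$. If $n \geq 0$, Lemma~\ref{lem:moments} therefore gives
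\[
\tau_{k+n}(H_k) = \tau_{k+n}\big(x^{b - rq^n}\big) \longrightarrow \gamma_n := [x^{rq^n - b}](u\Theta).
\]
If $n < 0$, then $bq^{-n} - r > 0$, and so
\[
\tau_{k+n}(H_k) = \tau_{k+n}\big(x^{bq^{-n} - r}\big) \longrightarrow 0.
\]
Put $\Phi(s) := -C(F;s) \sum_{n \geq 0} \gamma_n s^n$. Its constant term is $-\gamma_0 = -[x^l](u\Theta)$.

For $n \in \Z$, let $y_{k,n}$ be the coefficient of $s^{k+n}$ in $\cL_F(FH_k)$. All the values $\tau_j(H_k)$ lie in $\cO$, and the coefficients of $C(F;s)$ lie in $\cO$ and tend to $0$. By \eqref{eq:derivative}, it follows that $|y_{k,n}| \leq 1$, and that $y_{k,n} \to [s^n]\Phi$ for each fixed $n$.

Formula \eqref{eq:derivative} does not involve $J$, so we may also apply Lemma~\ref{lem:estimate} with $J+1$ in place of $J$. The norm of $H_k$ in $B_{J+1}(\cK)$ is at most $b^{J+1}(qR)^k$. This gives $|y_{k,n}| \leq \kappa' (qR)^{-n}$, with $\kappa'$ independent of $k$ and $n$. The two bounds show that $|y_{k,n}|R^n \to 0$ as $|n| \to \infty$, uniformly in $k$. Hence $\sup_n |y_{k,n} - [s^n]\Phi|\, R^n \to 0$, which is the assertion. The second bound passes to the limit for every $J$, so $\Phi$ is entire.
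\end{proof}

\section{Rationality in genus stable towers}\label{sec:stable}

This section proves Theorem~\ref{thm:stable}. Fix a polynomial tower $\rho_f$. We may discard the classical points of $Z$ and add Galois conjugates. So we assume that $Z = \{t_1, \ldots, t_m\}$ is nonempty, Galois stable, and contains no classical point. Choose $\cK$ to contain $Z$, and put
\[
\varepsilon_\mu := \log(1 + t_\mu) \neq 0, \qquad \cA := \Q_p[T] \Big/ \Big( \prod_{\mu=1}^m (T - t_\mu) \Big).
\]
Evaluation at the points $t_\mu$ identifies $\cA \otimes_{\Q_p} \cK$ with $\cK^m$. We give both spaces the maximum norm.

We use the splitting functions of Liu and Wan \cite{LW}. Let $E$ be the Artin--Hasse exponential, and define $\pi_\mu \in \cO$, with $|\pi_\mu| < 1$, by $E(\pi_\mu) = 1 + t_\mu$. For a Teichm\"uller element $y \in \Z_{p^k}$,
\[
\prod_{j=0}^{k-1} E\big(\pi_\mu y^{p^j}\big) = (1 + t_\mu)^{\Tr_{\Q_{p^k}/\Q_p}(y)}.
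\]
Since $\Z_q$ has a $\Z_p$-basis of Teichm\"uller elements, we can write $f$ as a finite sum $\sum_e b_e \zeta_e x^{i_e}$, with $b_e \in \Z_p$ and $\zeta_e$ Teichm\"uller. In this section, a Greek subscript on $F$, $u$ or $\Theta$ labels the series attached to a point of $Z$. Put
\[
F_\mu(x) := \prod_e \prod_{j=0}^{a-1} E\big(\pi_\mu (\zeta_e x^{i_e})^{p^j}\big)^{b_e}.
\]
This series is overconvergent, with $\theta = |\pi_\mu|^{1/(q \deg f)}$. For $z^{q^k} = z$ it satisfies
\begin{equation}\label{eq:splitting}
F_\mu^{(k)}(z) = (1 + t_\mu)^{\Tr_{\Q_{q^k}/\Q_p} f(z)}.
\end{equation}
Let $u_\mu$ and $\Theta_\mu$ be attached to $F_\mu$ by Lemma~\ref{lem:moments}. The next proof is the minimal relation argument that is standard for Mahler functions; compare \cite{Nishioka}.

\begin{lemma}\label{lem:independence}
The series $u_1\Theta_1, \ldots, u_m\Theta_m$ are linearly independent over $\cK$.
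\end{lemma}

\begin{proof}
We show that the $\Theta_\mu$ are linearly independent over the fraction field of $\cK\langle x \rangle$, viewed inside $\cK((x))$. If not, take a nontrivial relation $\sum_\mu g_\mu \Theta_\mu = 0$ with as few terms as possible. After renumbering and scaling, $g_1 = 1$ and $g_2 \neq 0$. Substitute $x^q$ for $x$ and use $\Theta_\mu(x) = F_\mu(x) \Theta_\mu(x^q)$. This gives
\[
\sum_\mu g_\mu(x^q) \frac{F_1}{F_\mu} \Theta_\mu = 0.
\]
The coefficient of $\Theta_1$ is again $1$, so by minimality the two relations coincide. In particular,
\[
g_2(x^q) F_1(x) = g_2(x) F_2(x).
\]

By Weierstrass preparation, $g_2$ has finitely many zeros and poles in the closed unit disc. Let $\bar x$ be a closed point of $\A^1$ whose Teichm\"uller representatives avoid them. Multiply the last identity over these representatives. The values of $g_2$ cancel, and \eqref{eq:splitting} gives
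\[
(1+t_1)^{\rho_f(\bar x)} = (1+t_2)^{\rho_f(\bar x)}.
\]
By the Chebotarev density theorem, we can choose $\bar x$ with $\rho_f(\bar x) \in \Z_p^\times$. Then $t_1 = t_2$, a contradiction.
\end{proof}

By Lemma~\ref{lem:independence}, there are integers $l_1, \ldots, l_m \geq 0$ for which the matrix $\big([x^{l_\nu}](u_\mu\Theta_\mu)\big)_{\mu,\nu}$ is invertible. Fix an integer $b > \max_\nu l_\nu$, and put $H_{k,\nu} := x^{bq^k - b - l_\nu}$. Define
\[
\cL : B_J(\cK) \to Y_J(\cK^m), \qquad \cL(H) := \big( \varepsilon_\mu \cL_{F_\mu}(F_\mu H) \big)_{\mu}.
\]
Lemma~\ref{lem:symbol} provides an $m \times m$ matrix $\Phi(s)$ of entire series, with $\det \Phi(0) \neq 0$, whose $\nu$-th column $\Phi^\nu$ satisfies
\begin{equation}\label{eq:toeplitz}
\lim_{k \to \infty} R^{-k} \big\| \cL(H_{k,\nu}) - s^k \Phi^\nu(s) \big\| = 0.
\end{equation}

The matrix $\Phi$ does not depend on $J$, and increasing $J$ only strengthens Theorem~\ref{thm:stable}. For all $J$ outside a discrete set, a single term of $\det \Phi(s)$ strictly dominates the others at radius $R = q^J$. We fix such a $J$. Then $\Phi$ has an inverse
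\[
\Phi^{-1} = \sum_{n \in \Z} \Xi_n s^n, \qquad \text{with } \Xi_n \in \operatorname{Mat}_m(\cK) \text{ and } |\Xi_n| R^n \to 0 \text{ as } |n| \to \infty.
\]

We next let the tower vary. Let $B \subset B_J(\Q_q)$ be the subspace of series without constant term. For $h$ in the unit ball of $B$, define $C(h) \in \cA[[s]]$ by
\[
C(h) := \exp\Big( -\sum_{k \geq 1} \frac{s^k}{k(q^k-1)} \sum_{z^{q^k-1} = 1} (1+T)^{\Tr_{\Q_{q^k}/\Q_p}(f+h)(z)} \Big).
\]
Write $C_\mu(h;s)$ for its value at $T = t_\mu$. Taking the point $z = 0$ into account, we have
\begin{equation}\label{eq:LC}
L_{\rho_{f+h}}(t_\mu, s) = \frac{C_\mu(h; s)}{(1-s)\, C_\mu(h; qs)}.
\end{equation}
Our aim is to make $C(h)$ a polynomial. Let $\sigma$ be the Frobenius automorphism of $\Q_q$, and put
\[
h^\sharp := \sum_{j=0}^{a-1} h^{\sigma^j}(x^{p^j}).
\]
The map $h \mapsto h^\sharp$ is $\Q_p$-linear and bounded on $B$.

\begin{lemma}\label{lem:differentiable}
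There are constants $\delta_0, \kappa_0 > 0$, and a bounded $\Q_p$-linear map $\cL_0 : B \to Y_J(\cA)$ given by $\cL_0(h) = \cL(h^\sharp)$, with the following property. Whenever $\|h\|, \|h'\| \leq \delta_0$, we have $C(h) \in Y_J(\cA)$ and
\[
\| C(h) - C(h') - \cL_0(h - h') \| \;\leq\; \kappa_0 \max(\|h\|, \|h'\|) \, \|h - h'\|.
\]
\end{lemma}

\begin{proof}
For $z^{q^k} = z$, we have $\sum_{j<k} h^\sharp(z^{q^j}) = \Tr_{\Q_{q^k}/\Q_p} h(z)$. Also $(1+t_\mu)^c = \exp(\varepsilon_\mu c)$ for all sufficiently small $c \in \Z_p$. So for small $h$, formulas \eqref{eq:trace} and \eqref{eq:splitting} give
\[
C_\mu(h; s) = C\big(F_\mu + G^\mu(h); s\big), \qquad \text{where } G^\mu(h) := F_\mu \cdot \big(\exp(\varepsilon_\mu h^\sharp) - 1\big).
\]
Expand the exponential in the Banach algebra $B_J(\cK)$. For small $h$ and $h'$, we find $\|G^\mu(h)\| = O(\|h\|)$ and
\[
\big\| G^\mu(h) - G^\mu(h') - \varepsilon_\mu F_\mu \cdot (h - h')^\sharp \big\| = O\big( \max(\|h\|, \|h'\|) \, \|h - h'\| \big).
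\]
The inequality now follows from Lemma~\ref{lem:estimate}. It shows that $\cL_0(h)$ is the limit of $p^{-i}(C(p^i h) - C(0))$ as $i \to \infty$, so $\cL_0(h)$ has coefficients in $\cA$.
\end{proof}

Let $Y_J^{\geq K}(V)$ be the subspace of $Y_J(V)$ consisting of the series divisible by $s^K$.

\begin{lemma}\label{lem:inverse}
There are $\Q_p$-linear maps $S_K : Y_J^{\geq 2K}(\cA) \to B$, for $K \geq 1$, such that
\[
\sup_K \|S_K\| < \infty \qquad \text{and} \qquad \lim_{K \to \infty} \| \cL_0 S_K - \mathrm{id} \| = 0.
\]
\end{lemma}

\begin{proof}
We first work over $\cK$. Let $y \in Y_J^{\geq 2K}(\cK^m)$, and write $\Phi^{-1} y = \sum_{k \in \Z} z_k s^k$, with $z_k = (z_{k,\nu})_\nu \in \cK^m$. Put $\kappa_1 := \sup_n |\Xi_n| R^n$. Then $|z_k| R^k \leq \kappa_1 \|y\|$ for all $k$. Moreover,
\begin{equation}\label{eq:head}
\sup_{k < K} |z_k| R^k \;\leq\; \|y\| \sup_{n < -K} |\Xi_n| R^n = o(1)\|y\|.
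\end{equation}
Here and below, $o(1)$ tends to $0$ as $K \to \infty$, independently of $y$. Define
\[
S'_K(y) := \sum_{k \geq K} \sum_{\nu=1}^m z_{k,\nu} H_{k,\nu}.
\]
This series has no constant term. Since $\|H_{k,\nu}\| \leq b^J R^k$, its norm is at most $b^J \kappa_1 \|y\|$. The sum converges in the Gauss norm, so by \eqref{eq:derivative} each coefficient of $\cL(S'_K(y))$ may be computed term by term. By \eqref{eq:toeplitz},
\[
\Big\| \cL(S'_K(y)) - \Phi \sum_{k \geq K} z_k s^k \Big\| = o(1) \|y\|.
\]
Since $\Phi \sum_{k \in \Z} z_k s^k = y$, estimate \eqref{eq:head} gives $\|\cL(S'_K(y)) - y\| = o(1)\|y\|$.

We now descend to $\Q_p$. Extend $\cL_0$ and $\sharp$ by $\cK$-linearity to $B \otimes_{\Q_p} \cK$. The algebra $\Q_q \otimes_{\Q_p} \cK$ is a product of copies of $\cK$, indexed by the embeddings $\sigma^j$ with $0 \leq j < a$. For $H \in B_J(\cK)$ without constant term, let $\iota(H) \in B \otimes_{\Q_p} \cK$ have component $H$ at $j = 0$, and all other components $0$. Then $\iota$ is bounded and $\iota(H)^\sharp = H$, so $\cL_0(\iota(H)) = \cL(H)$.

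Choose a $\Q_p$-linear map $\lambda : \cK \to \Q_p$ with $\lambda(1) = 1$. For $y \in Y_J^{\geq 2K}(\cA)$, put
\[
S_K(y) := (1 \otimes \lambda)\big(\iota(S'_K(y))\big).
\]
Since $\cL_0$ commutes with $1 \otimes \lambda$, we get $\cL_0 S_K(y) - y = (1 \otimes \lambda)\big(\cL(S'_K(y)) - y\big)$. The map $1 \otimes \lambda$ is bounded, which proves both assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $\Pi_K$ be the projection of $Y_J(\cA)$ onto $Y_J^{\geq 2K}(\cA)$ that discards the terms of degree less than $2K$. On the ball $\|y\| \leq \delta$ of $Y_J^{\geq 2K}(\cA)$, consider the map
\[
\Gamma(y) := y - \Pi_K\, C(S_K y).
\]
Choose $\kappa_2 \geq 1$ with $\|S_K\| \leq \kappa_2$ for all $K$. Choose $\delta > 0$ so small that $\kappa_2 \delta \leq \min(\delta_0, p^{-N})$ and $\kappa_0 \kappa_2^2 \delta \leq 1/2$. Then choose $K$ so large that $\|\cL_0 S_K - \mathrm{id}\| \leq 1/2$ and $\|\Pi_K C(0)\| \leq \delta$. The latter is possible because each $C_\mu(0;s)$ is entire.

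By Lemmas~\ref{lem:differentiable} and \ref{lem:inverse},
\[
\|\Gamma(y) - \Gamma(y')\| \leq \tfrac12 \|y - y'\| \qquad \text{and} \qquad \|\Gamma(0)\| \leq \delta.
\]
The norm is ultrametric, so $\Gamma$ is a contraction of the ball into itself. Let $y$ be its fixed point, and put $h := S_K y$. Then $\Pi_K C(h) = 0$, so $C(h)$ is a polynomial. By \eqref{eq:LC}, we have $Z \subset \Rat(\rho_{f+h})$. The inequality $\|h\| \leq p^{-N}$ is the required bound on the coefficients $h_i$.

It remains to compare conductors. Replacing a term $c\,x^{pi}$ by $\sigma^{-1}(c)\,x^i$ does not change the associated element of $\cH$. Applying this repeatedly to $h$ preserves the bound on its coefficients. So we may assume that $h$, like $f$, involves only exponents prime to $p$.

By Kosters and Wan \cite{KW} (see also \cite[Section 5]{Wan_towers}), for a series $\sum_{p \nmid i} c_i x^i$ that is nonzero modulo $p$, the Swan conductor at $\infty$ of the associated tower modulo $p^n$ is
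\[
p^{n-1} \max \big\{ i\, |c_i| \;:\; \ord_p c_i < n \big\}.
\]
For $f$, the maximum is at least $1$, since some $c_i$ is a unit. On the other hand, $i\,|h_i| < 1$ for all $i$. If $i\,|c_i| \geq 1$, then $|c_i + h_i| = |c_i|$. If $i\,|c_i| < 1$, then $i\,|c_i + h_i| < 1$. So the maximum is the same for $f + h$ as for $f$.
\end{proof}

\end{document}
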